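\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem}

\newenvironment{ilist}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}
\newenvironment{Ilist}{\begin{enumerate}[label=\textup{(\Roman*)}]}{\end{enumerate}}

\def\A{{\mathbb A}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\sL{{\mathscr L}}
\def\sO{{\mathscr O}}
\def\sN{{\mathscr N}}
\def\sH{{\mathscr H}}
\def\sF{{\mathscr F}}
\def\sQ{{\mathscr Q}}
\def\sI{{\mathscr I}}
\def\cG{{\mathcal G}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
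\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A Limit Linear Series Moduli Scheme in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a projective moduli scheme of limit linear series for semistable degenerations of varieties of any dimension, with any number of components and any dual complex. We prove a lower bound on its dimension at every point, and deduce a smoothing theorem. For curves with two components we recover Osserman's scheme and his bound. The bound keeps its classical form for two-component degenerations of surfaces of geometric genus zero, and for toric degenerations of surfaces. The functor involves a condition of pure linear algebra, which is automatic when the dual complex is a tree; we show that the bound is false without it.
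\end{abstract}
\maketitle

\section{Introduction}

The theory of limit linear series, introduced by Eisenbud and Harris in \cite{eh}, follows a linear series as a smooth curve breaks into components. In \cite[Thm.~5.3]{os1}, Osserman put it in functorial form for families $X/B$ of curves of compact type with at most two components, over a regular base. He obtained a projective moduli scheme, compatible with base change, which has dimension at least $\dim B+\rho$ everywhere. This inequality drives the applications: it forces a limit series moving in a family of the expected dimension $\rho$ to come from the nearby smooth fibers. In this paper we prove such a theorem for degenerations of varieties of arbitrary dimension, with any number of components and any dual complex. The base may be any Noetherian scheme, and sections may be taken in any vector bundle.

The precise statement is Theorem \ref{main}. To describe the ideas, suppose that $X$ is strictly semistable over a discrete valuation ring with uniformizer $t$, that its special fiber has components $Y_v$, and that $V$ is an $(r+1)$-dimensional space of sections of $\sL$ on the generic fiber. The method of \cite{os1} is to record the limit of $V$ in each twist of $\sL$ by the $Y_v$, along with the maps linking these limits. It was suggested in \cite[\S 7]{os1} that the passage to higher dimension would be formal. Once three components meet, there are two obstacles. First, linked spaces of sections miss a matching condition at the triple points (Example \ref{triple}). Second, the abstract systems of linked vector spaces can be so obstructed that the dimension bound fails (Proposition \ref{fails}).

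We overcome the first obstacle by dualizing. The sections which are regular along $Y_v$ form a lattice in $V$. The dual lattices determine an equivariant sheaf $U$ on the toric model $\prod_v x_v=t$, which we call a {\bf net}, and the inclusion $V\subset H^0(\sL)$ extends to a section of $\sL\otimes U$. We take a limit linear series to be a net together with a nondegenerate section. We overcome the second obstacle by using only {\bf admissible} nets, those which can be smoothed as abstract nets. This condition involves only $r$ and the dual complex, and it is automatic when the dual complex is a tree.

The resulting functor is represented by a projective $B$-scheme $G^r$, compatible with base change. At a point $z=(U,s)$ closed in its fiber over $b$, we have
$$\dim\sO_{G^r,z}\ \geq\ \dim\sO_{B,b}+h^0(\sL\otimes U)-h^1(\sL\otimes U)-(r+1)^2-|\alpha|,$$
where $|\alpha|$ is the total weight of the imposed ramification and base conditions. No vanishing of cohomology is assumed. To let $\sL$ vary, one replaces $B$ by a Picard scheme. For curves, and for the surfaces mentioned in the abstract, we show that $h^0-h^1$ equals $(r+1)\chi(\sL)$ at every point, so that the bound is the classical one.

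Section \ref{s-fam} describes our families, and Section \ref{s-functor} defines the functor. In Section \ref{s-rep} we prove the main theorem, deduce the smoothing theorem, and show that the bound is sharp. Section \ref{s-rho} computes the expected dimension. In Section \ref{s-compare} we recover the scheme of \cite{os1} and exhibit the two obstacles above, and Section \ref{s-ques} lists what remains open. The linear algebra of admissible nets is collected in Appendix \ref{s-app}.

For curves, Osserman's theorem has been extended to all curves of compact type \cite{os3,mo}, to vector bundles \cite{os3}, and to curves of pseudocompact type \cite{os4}. Helm and Osserman \cite{ho} added flatness, and \cite{os2} gives a second construction of the scheme. He and Zhang \cite{hz1,hz2} related the problem to lattice configurations and to the Mustafin degenerations of \cite{ha}. They proved a conditional smoothing criterion on arbitrary nodal curves, and verified it for several families. Our parameter space of admissible nets is a Mustafin degeneration, and Lemma \ref{conc} adapts the concentrated multidegrees of \cite{os4}. Our nets are close to the linked nets of Esteves, Santos and Vital \cite{esv}. The description of limit series on curves by sheaves on a toric stack appears in work of Battistella, Carocci and Wise \cite{bcw}, who also observe that the sheaves must be restricted in some way. We know of no earlier dimension bound for limit linear series in relative dimension two or more.

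\section{Smoothing Families}\label{s-fam}

We fix a ground ring $\Bbbk$, which is either a field or $\Z$. All schemes are Noetherian schemes over $\Bbbk[t]$. The function $t$ may be zero, or invertible, on a given scheme.

Let $I$ be a set with $n$ elements. Write $e_v$ for the standard basis of $\Z^I$, and put $\one=\sum_v e_v$ and $\Lambda=\Z^I/\Z\one$. Let $\T$ be the torus with character group $\Lambda$. The ring
$$R=\Bbbk[x_v: v\in I],\qquad t=\prod_{v} x_v,\qquad \deg x_v=e_v,$$
is a $\Lambda$-graded $\Bbbk[t]$-algebra. For $\sigma\subset I$ set $R^\sigma=R[x_w^{-1}:w\notin\sigma]$. If $\sigma$ is nonempty and $a\in\Z^I$, then $R^\sigma_a$ is free over $\Bbbk[t]$ on $t^{-\min_\sigma a}x^a$, where $\min_\sigma a=\min_{v\in\sigma}a_v$. Finally, fix a simplicial complex $\Sigma$ with vertex set $I$, including the empty face, and let
$$\A=\bigcup_{\sigma\in\Sigma}\Spec R^\sigma\subset\Spec R.$$

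Suppose a $B$-scheme $X$ carries line bundles $\sN_v$ with sections $x_v$, for $v\in I$, and an isomorphism $\bigotimes_v\sN_v\cong\sO_X$ taking $\prod_v x_v$ to $t$. Write $\sO(a)=\bigotimes_v\sN_v^{a_v}$ and $\sF(a)=\sF\otimes\sO(a)$. Then $\widetilde X=\Spec_X\bigoplus_{a\in\Lambda}\sO(a)$ is a $\T$-torsor over $X$, and the $x_v$ define an equivariant map $\varphi:\widetilde X\to\Spec R_B$. We call a geometric fiber $X_k$ {\bf degenerate} if $t=0$ in $k$, and we then write $Y_v\subset X_k$ for the zero scheme of $x_v$.

\begin{defn}
A projective morphism $\pi:X\to B$ with the above data is a {\bf smoothing family} if:
\begin{Ilist}
\item $\varphi$ is flat, with image in $\A_B$;
\item each degenerate fiber is connected and of positive dimension, and its subschemes $Y_v$ are integral;
\item the graph $\Gamma$ on $I$ which joins $v$ to $w$ when $Y_v$ meets $Y_w$ is the same for all degenerate fibers.
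\end{Ilist}
\end{defn}

These conditions are preserved by arbitrary base change, and they imply that $\pi$ is flat. Let $X^v\subset X$ be the open set on which $x_w$ is invertible for all $w\neq v$. By (I), on a degenerate fiber the map $\sO_{X_k}\to\bigoplus_v\sO_{Y_v}$ is injective, and $Y_v\cap Y_w$ is a Cartier divisor on $Y_v$. Hence $X_k$ is reduced and equidimensional, and $X^v_k$ is dense in $Y_v$. On the other fibers, $X^v_k=X_k$.

\begin{ex}
Let $X$ be projective and strictly semistable over a discrete valuation ring with uniformizer $t$ and algebraically closed residue field, with connected fibers of positive dimension. Take $\sN_v=\sO_X(Y_v)$, and let $\Sigma$ consist of the sets of components with a common point. Then $\varphi$ is smooth, and we have a smoothing family. The definition also allows singular components, intersections which are not transverse, and any larger $\Sigma$.
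\end{ex}

If $U$ is a $\T$-equivariant coherent sheaf on $\A_T$, for a $B$-scheme $T$, then $\varphi^*U$ descends to $X_T$. For a vector bundle $\sL$ on $X$, we write $\sL\otimes U$ for the tensor product of $\sL_T$ with this sheaf. The functor $U\mapsto\sL\otimes U$ is exact, commutes with base change, and preserves flatness over $T$. It sends the shifted module $R(a)$ to $\sL(a)$.

\section{The Relative $\cG^r$ Functor}\label{s-functor}

An equivariant coherent sheaf $U$ on $\A_T$ amounts to finitely generated graded $R^\sigma_T$-modules $U^\sigma$, for $\sigma\in\Sigma$, compatible under localization. We write $U^v$ for $U^{\{v\}}$, and put $M_v=U^v_0$. Since $R^v$ has a unit in every degree, we have $U^v=M_v\otimes R^v$.

\begin{defn}\label{net}
Such a sheaf is a {\bf net} of rank $m$ over $T$ if, for every nonempty $\sigma\in\Sigma$ and every $a$:
\begin{Ilist}
\item $U^\sigma_a$ is locally free of rank $m$ on $T$;
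\item the map $U^\sigma_a\to\bigoplus_{v\in\sigma}U^v_a$ is injective on every fiber.
\end{Ilist}
A net is {\bf admissible} if, Zariski locally on $T$, it is the pullback of a net over a scheme on which $t$ is a nonzerodivisor.
\end{defn}

Suppose $t$ is a nonzerodivisor on $T$, and put $W=U^\emptyset_0$. Dividing by $x^a$, we regard each $U^\sigma_a$, for $a\in\Z^I$, as a lattice in the $\sO_T[1/t]$-module $W$.

\begin{lem}\label{lattice}
If $t$ is a nonzerodivisor on $T$, any net over $T$ satisfies
\begin{equation}\label{eq-lat}
U^\sigma_a=\bigcap_{v\in\sigma}t^{-a_v}M_v.
\end{equation}
Conversely, over a discrete valuation ring in which $t$ is a nonzero nonunit, this formula defines a net for any lattices $M_v$ in a vector space $W$ over the fraction field.
\end{lem}

\begin{proof}
We have $U^v_a=t^{-a_v}M_v$. By (II), the quotient of $\bigoplus_{v\in\sigma}U^v_a$ by $U^\sigma_a$ is locally free, so it has no $t$-torsion, and this gives \eqref{eq-lat}. For the converse, the same quotient is torsion-free and hence free. Finite generation holds because $U\subset M\otimes R$ for any lattice $M$ containing all the $M_v$.
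\end{proof}

Thus, when $t$ is a nonzerodivisor, a morphism of nets is just a map $W\to W'$ carrying each $M_v$ into $M'_v$. The net $R(b)$ has lattices $t^{-b_v}\sO_T$.

If $t$ is a nonzerodivisor on $T$ and vanishes at $y$, there is a map from the spectrum of a discrete valuation ring to $T$ sending the closed point to $y$ and the generic point to the locus $t\neq0$ \cite[7.1.9]{ega2}. So an admissible net over a field with $t=0$ is, after extension of scalars, the reduction of the net of a configuration of $n$ lattices. Proposition \ref{auto} gives cases in which admissibility is automatic.

Now let $X/B$ be a smoothing family and $\sL$ a vector bundle on $X$. Fix $r\geq0$, and write $m=r+1$ throughout. On $X^v_T$ we have $\sL\otimes U=\sL\otimes M_v$. A section of $\sL\otimes U$ therefore maps $V_v:=M_v^\vee$ to sections of $\sL$ on $X^v_T$.

\begin{defn}
A {\bf limit linear series} of dimension $r$ over a $B$-scheme $T$ is a pair $(U,s)$, where $U$ is an admissible net of rank $m$ over $T$, and $s\in H^0(X_T,\sL\otimes U)$ is {\bf nondegenerate}: for every $v$ and every geometric point $\Spec k\to T$, the map $V_{v,k}\to H^0(X^v_k,\sL)$ is injective. We call the $V_v$ its {\bf aspects}.
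\end{defn}

Where $t$ is invertible, a net is a vector bundle on $T$, and we obtain the usual notion of a family of linear series. For a simple example on a degenerate fiber, take $U=\bigoplus_{j=0}^rR(a^j)$. Then $s$ is a list of sections of the twists $\sL(a^j)$ which are linearly independent on every $X^v_k$.

\begin{defn}
A {\bf ramification condition} is given by a vertex $v$ and closed subschemes $Z_0\subset\dots\subset Z_r\subset X^v$, finite and flat over $B$, with $\pi_*(\sL|_{Z_j})$ of constant rank $a_j$. A series satisfies it if $V_v\to\pi_*(\sL|_{Z_j})_T$ has rank at most $j$ for each $j$, in the sense of vanishing of minors. Its {\bf weight} is $\sum_j\alpha_j$, where $\alpha_j=\max_{i\leq j}(a_i-i)$.
\end{defn}

For a line bundle on a curve, $Z_j=a_jP$ imposes vanishing sequence at least $\{a_j\}_j$ at $P$. In any dimension, taking all $Z_j$ equal imposes a base subscheme, such as a fat point.

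\begin{sit}\label{sit}
We are given a smoothing family $X/B$, a vector bundle $\sL$ on $X$, an integer $r\geq 0$, and finitely many ramification conditions, of total weight $|\alpha|$.
\end{sit}

\begin{defn}
The functor $\cG^r$ assigns to $T/B$ the set of isomorphism classes of limit linear series over $T$ which satisfy the ramification conditions. The {\bf expected dimension} at a series $z=(U,s)$ over a field is
$$\rho(z)=h^0(\sL\otimes U)-h^1(\sL\otimes U)-(r+1)^2-|\alpha|.$$
\end{defn}

Where $t\neq0$, this is the familiar number $(r+1)(h^0(\sL)-h^1(\sL)-r-1)-|\alpha|$.

\section{Representability}\label{s-rep}

Nets of a given rank form an unbounded family. We begin by showing that those which carry a nondegenerate section are bounded, and embed canonically in a net of fixed shape.

Choose a relatively ample line bundle $\sH$ such that $\sL^\vee\otimes\sH$ is globally generated on every fiber. On a degenerate fiber, let $d_{vw}$ be the $\sH$-degree of $Y_v\cap Y_w$ for $v\neq w$, and put $d_{vv}=0$. Thus $d_{vw}$ is positive exactly on the edges of $\Gamma$. Since $B$ is Noetherian, there is an integer $C\geq1$ bounding $\deg Y_v$ and $\sum_wd_{vw}$ for all $v$ and all degenerate fibers.

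\begin{lem}\label{degree}
If $H^0(Y_v,\sL(a))\neq0$, then $\sum_wd_{vw}(a_w-a_v)\geq-C$.
\end{lem}

\begin{proof}
On $Y_v$ the bundle $\sL$ embeds in a sum of copies of $\sH$. Hence $\sH(a)|_{Y_v}$ has a nonzero section, and so has nonnegative degree. Since $\sO(\one)$ is trivial, this degree is $\deg Y_v+\sum_wd_{vw}(a_w-a_v)$.
\end{proof}

\begin{lem}\label{bounded}
Put $N=2n^2C$. Let $U$ be a net over a scheme $T'$ on which $t$ is a nonzerodivisor, and let $y\in T'$. Suppose that some extension of scalars of the fiber $U_y$ underlies a limit linear series on a geometric fiber of $X/B$. Then near $y$ we have $t^NM_u\subset M_w$ for all $u,w\in I$.
\end{lem}

\begin{proof}
We may assume that $t$ vanishes at $y$. Since $\Gamma$ is connected, it is enough to show that $t^{2nC}M_u\subset M_{u'}$ when $u$ and $u'$ are adjacent. In this case $\{u,u'\}\in\Sigma$. By \eqref{eq-lat}, the desired inclusion says that the map of vector bundles $U_a^{\{u,u'\}}\to U_a^u$ is an isomorphism for $a=2nCe_{u'}$. This can be checked at $y$. We may therefore replace $T'$ by the spectrum of a discrete valuation ring $A$, with closed point $y$ and with $t\neq0$. Enlarging $k$, we have a nondegenerate section $s$ of $\sL\otimes U_k$, where $k$ contains the residue field of $A$.

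Normalize the valuation so that $t$ has value $1$. Let $\xi$ be a nonzero linear form on $W$. Write $\xi(M_v)=c_vA$, and let $p_v$ be the value of $c_v$. Fix $v$, and put $b_w=\lceil p_v-p_w\rceil$. Then $\xi/c_v$ maps each $M_w$ into $t^{-b_w}A$, so it defines a morphism $U\to R(b)_A$, which is surjective on $M_v$. By nondegeneracy, the image of $s$ is a section of $\sL(b)$ which is nonzero on $Y_v$. Lemma \ref{degree} gives $\sum_wd_{vw}b_w\geq-C$, and hence
$$\sum_wd_{vw}(p_w-p_v)\leq2C\qquad\text{for every }v.$$

Suppose $u,u'$ are adjacent and $p_u<p_{u'}$. Add these inequalities over the set $J$ of those $v$ with $p_v\leq p_u$. The terms with $v,w\in J$ cancel in pairs. The remaining terms are nonnegative, and one of them is $d_{uu'}(p_{u'}-p_u)$. Therefore $p_{u'}\leq p_u+2nC$, and this also holds trivially when $p_u\geq p_{u'}$. Thus $\xi(t^{2nC}M_u)\subset\xi(M_{u'})$ for every $\xi$, which proves the inclusion.
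\end{proof}

\begin{lem}\label{conc}
For each $v$ there is a $b^v\in\Z^I$, with $b^v_v=0$ and $b^v_w\geq N$ for $w\neq v$, such that $H^0(X_k,\sL(b^v))\to H^0(X_k^v,\sL)$ is injective on every geometric fiber.
\end{lem}

Here $\sO(b^v)$ is trivialized on $X^v$ by the section $x^{b^v}$.

\begin{proof}
Only degenerate fibers need attention. Choose integers $c_1,\dots,c_n\geq N$ with $c_j>C(c_{j+1}+1)$. If $w$ has distance $j$ from $v$ in $\Gamma$, set $b^v_w=c_1+\dots+c_j$. For $w\neq v$ we then have
$$\sum_ud_{wu}(b^v_u-b^v_w)\leq-c_j+Cc_{j+1}<-C.$$
By Lemma \ref{degree}, every section of $\sL(b^v)$ vanishes on $Y_w$. As $X_k$ is reduced, a section which also vanishes on $X^v_k$ is zero.
\end{proof}

We fix these $b^v$ from now on.

\begin{lem}\label{psi}
Let $(U,s)$ be a limit linear series over $T$. For each $v$ there is a unique morphism $\psi_v:U\to M_v\otimes R(b^v)$ inducing the identity on $M_v$.
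\end{lem}

\begin{proof}
Locally on $T$, the net is pulled back from a scheme $T'$ on which $t$ is a nonzerodivisor. By Lemma \ref{bounded}, after shrinking we have $M_w\subset t^{-b^v_w}M_v$ on $T'$ for all $w$. The identity of $W$ then gives $\psi_v$ over $T'$, and we pull it back. It remains to prove uniqueness, which also lets us glue.

We may take $T=\Spec A$, with all the $M_w$ free. For an $A$-module $E$, consider the maps
\begin{gather*}
H^0(X_T,\sL(b^v)\otimes_AE)\to H^0(X^v_T,\sL\otimes_AE),\\
V_w\otimes_AE\to H^0(X^w_T,\sL\otimes_AE).
\end{gather*}
Their kernels are left exact functors of $E$. They vanish on the residue fields of $A$, by Lemma \ref{conc} and by nondegeneracy respectively. So they vanish on $A/\mathfrak p$ for every prime $\mathfrak p$, and hence on $A$, which has a finite filtration with such quotients.

Now let $\psi:U\to R(b^v)_T$ vanish on $M_v$. Then $\psi(s)$ vanishes on $X^v_T$, so $\psi(s)=0$ by injectivity of the first map. Injectivity of the second shows that $\psi$ vanishes on every $M_w$. Condition (II) of Definition \ref{net}, applied to $R(b^v)$, gives $\psi=0$.
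\end{proof}

We will use two standard facts about a coherent sheaf $\sF$ on a projective $S$-scheme, flat over $S$. First, there is a coherent sheaf $\sQ$ on $S$ such that $H^0(\sF_T\otimes E)=\Hom(\sQ_T,E)$, functorially in $T/S$ and in quasicoherent sheaves $E$ on $T$ \cite[7.7.6, 7.7.9]{ega3}. In particular, the vanishing of a section of $\sF$ is a closed condition on $S$. Second, near any $y\in S$, the cohomology of $\sF$ is computed after every base change by a finite complex $K^0\to K^1\to\cdots$ of finite free modules \cite[\S 5]{mu}. Splitting off acyclic summands, we may assume that $K^i$ has rank $h^i(\sF_y)$.

We can now prove the main theorem.

\begin{thm}\label{main}
In Situation \ref{sit}, the functor $\cG^r$ is represented by a projective $B$-scheme $G^r$, compatible with arbitrary base change. If $z\in G^r$ is closed in its fiber over $b\in B$, then
$$\dim\sO_{G^r,z}\geq\dim\sO_{B,b}+\rho(z).$$
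\end{thm}

\begin{proof}
Compatibility with base change is clear from the definition of the functor. Suppose at first that there are no ramification conditions.

Let $G_v$ be the Grassmannian of rank $m$ quotients of the sheaf $\sQ$ attached to $\sL(b^v)$. It is projective over $B$. It parametrizes pairs $(Q_v,s_v)$, where $Q_v$ is a vector bundle of rank $m$, and $s_v$ is a section of $\sL(b^v)\otimes Q_v$ which maps $Q_v^\vee$ injectively to $H^0(\sL(b^v))$ on every fiber. Over the product of the $G_v$ we have the net
$$P_Q=\bigoplus_vQ_v\otimes R(b^v)$$
and the section $s=(s_v)_v$ of $\sL\otimes P_Q$. Let $H$ be the scheme of Proposition \ref{H}. Since $H$ is stable under $\GL_m^I$, local trivializations of the $Q_v$ give a bundle $G'\to\prod_vG_v$ with fiber $H$, which is closed in a product of Grassmann bundles. It carries an admissible subnet $U\subset P_Q$. The sheaf $\sL\otimes(P_Q/U)$ is flat over $G'$, and we define $G^r\subset G'$ to be the closed subscheme on which the image of $s$ in this sheaf vanishes. This scheme is projective over $B$.

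We claim that $G^r$ represents $\cG^r$. A $T$-valued point gives an admissible net $U$ and a section $s$ of $\sL\otimes U$. At each geometric point, the composite
$$Q_v^\vee\to M_v^\vee\to H^0(X^v_k,\sL)$$
is injective by Lemma \ref{conc}. The first two spaces have dimension $m$, so $M_v\to Q_v$ is an isomorphism and $s$ is nondegenerate.

Conversely, given a limit linear series $(U,s)$, set $Q_v=M_v$ and $s_v=\psi_v(s)$. By nondegeneracy this is a point of $G_v$. The map $(\psi_v)_v:U\to P_Q$ is injective on fibers in each degree, because the map in Definition \ref{net}(II) factors through it. So $U$ is a subnet of $P_Q$. By the proof of Lemma \ref{psi}, this subnet is locally pulled back from a scheme on which $t$ is a nonzerodivisor, and hence from $H$. We obtain a point of $G^r$. The uniqueness in Lemma \ref{psi} shows that the two constructions are mutually inverse.

We turn to the dimension. Let $\widetilde G\to G^r$ be the $\GL_m^I$-torsor of bases of the $Q_v$, and let $\tilde z$ be a rational point of its fiber over $z=(U,s)$. Then
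$$\dim\sO_{\widetilde G,\tilde z}=\dim\sO_{G^r,z}+nm^2.$$
The scheme $\widetilde G$ is open in the scheme of pairs consisting of a point of $H\times_{\Bbbk[t]}B$ and a section of $\sL$ tensored with the corresponding net. Write $h^i=h^i(\sL\otimes U)$. Using the complex $K^\bullet$, we see that near $\tilde z$ this scheme is cut out by $h^1$ equations in an affine space of dimension $h^0$ over $H\times_{\Bbbk[t]}B$. In turn, $H\times_{\Bbbk[t]}B$ is cut out by one equation in $H\times_\Bbbk B$.

Now $H$ is integral, of finite type and flat over $\Bbbk$, with generic fiber of dimension $(n-1)m^2+1$. Every component of every fiber therefore has at least this dimension. Since $\tilde z$ is closed in its fiber over $b$, the dimension formula for flat maps and Krull's theorem give
$$\dim\sO_{\widetilde G,\tilde z}\geq\dim\sO_{B,b}+\big((n-1)m^2+1\big)+h^0-1-h^1.$$
Subtracting $nm^2$ gives the asserted bound.

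Finally, we impose the ramification conditions one at a time. Each defines a closed subscheme, and we must see that it lowers the local dimension by at most its weight $\lambda$. Let $G$ be the scheme obtained so far. In suitable local bases, the map $V_v\to\pi_*(\sL|_{Z_r})$ is a matrix with $m$ columns, and the condition is that its first $a_j$ rows have rank at most $j$, for all $j$. After appending zero rows, we may replace $a_j$ by the strictly increasing sequence $\alpha_j+j$ without changing the locus. In the affine space of all such matrices over $\Z$, of relative dimension $e$ say, these conditions define an integral subscheme $D$, flat over $\Z$ of relative dimension $e-\lambda$ \cite[Cor.~5.12, Thm.~6.3]{bv}. Its preimage in $G$ is cut out of $G\times_\Z D$ by the $e$ equations of the graph. The point corresponding to $z$ is rational in its fiber over $G$, so the local dimension is at least $\dim\sO_{G,z}+(e-\lambda)-e$, as desired.
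\end{proof}

Over a discrete valuation ring, projectivity shows that every series on the generic fiber has a unique limit. The smoothing theorem goes in the other direction.

\begin{cor}\label{smooth}
In the situation of Theorem \ref{main}, suppose that the fiber of $G^r$ over $b$ has dimension $\rho(z)$ at $z$. Let $A$ be a discrete valuation ring, and let $\Spec A\to B$ send the closed point to $b$. Then every point over $z$ in the closed fiber of $G^r_A$ is a specialization of a point of the generic fiber.
\end{cor}

\begin{proof}
By the theorem applied over $A$, the local ring at such a point has dimension at least $\rho(z)+1$. Its quotient by a uniformizer of $A$ has dimension $\rho(z)$, so the uniformizer is not nilpotent in it.
\end{proof}

With $\Bbbk=\Z$, this includes lifting from characteristic $p$ to characteristic $0$. Our next corollary shows that the bound is sharp, and that the functor has no superfluous points in the nonspecial range.

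\begin{cor}\label{sharp}
Suppose that $\Bbbk$ is a field and that no ramification is imposed. Let $z=(U,s)$ be closed in its fiber.
\begin{ilist}
\item If $H^1(\sL\otimes U)=0$, then $G^r$ is flat over $B$ at $z$, and equality holds in Theorem \ref{main}.
\item Suppose $B$ is the spectrum of a discrete valuation ring, and $D$ is an ample effective Cartier divisor on $X$, flat over $B$. For $j\gg0$, the series in $\sL\otimes\sO_X(jD)$ obtained from $z$ by adding $jD$ is a specialization of a series on the generic fiber.
\end{ilist}
\end{cor}

\begin{proof}
Here $H$ is flat over $\Bbbk[t]$, of pure relative dimension $(n-1)m^2$. If $h^1=0$, then near $\tilde z$ the scheme $\widetilde G$ is open in an affine space of dimension $h^0$ over $H\times_{\Bbbk[t]}B$. This gives (i), and (ii) follows by Serre vanishing.
\end{proof}

\section{The Expected Dimension}\label{s-rho}

We now give conditions under which $\rho(z)$ takes its classical value. On surfaces, the point is that a nondegenerate section can force $H^2(\sL\otimes U)$ to vanish, even though many twists of $\sL$ have nonzero $H^2$.

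We call a geometric fiber $X_k$ a {\bf semistable surface} if it is connected of dimension $2$ and $\varphi_k$ is smooth. It then has an invertible dualizing sheaf $\omega$. The relative cotangent bundle of $\varphi_k$ descends to a bundle $\Omega$ on $X_k$, the sheaf of relative logarithmic differentials.

\begin{thm}\label{rho}
Let $z=(U,s)$ be a point of $G^r$ on a geometric fiber $X_k$. Then
\begin{equation}\label{eq-rho}
\rho(z)=(r+1)\big(\chi(X_k,\sL)-r-1\big)-|\alpha|
\end{equation}
in each of the following cases:
\begin{ilist}
\item $X_k$ is a curve;
\item $U$ is the reduction of a configuration of lattices with $t^cM_u\subset M_w$ for all $u,w$, and $H^i(X_k,\sL(a))=0$ whenever $i\geq2$ and $\max a-\min a\leq c$;
\item $\sL$ is invertible, $X_k$ is a semistable surface with $H^0(\omega)=0$, and either $n\leq2$, or $r=0$, or $X_k$ is not degenerate;
\item $\sL$ is invertible, and $X_k$ is a semistable surface with $H^0(\omega\otimes\Sym^j\Omega)=0$ for all $j\geq0$.
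\end{ilist}
\end{thm}

\begin{proof}
We first show that $\chi(\sL\otimes U)=m\chi(\sL)$ always. This is clear if $t\neq0$. Otherwise, enlarging $k$, we may assume that $U$ comes from a net $U'$ over a discrete valuation ring $A$ with $t\neq0$. Let $\varpi$ be a uniformizer and $\kappa$ the residue field. A lattice contained in all the $M_v$ gives an injection $R_A^m\to U'$, whose cokernel $E$ is killed by a power of $\varpi$. We obtain an exact sequence
$$0\to E[\varpi]\to R_\kappa^m\to U'_\kappa\to E/\varpi E\to0.$$
In the Grothendieck group of equivariant coherent sheaves on $\A_\kappa$, the class $[E/\varpi E]-[E[\varpi]]$ is additive in $E$, and it vanishes when $\varpi E=0$. So it vanishes, and $[U'_\kappa]=m[R_\kappa]$. This proves the claim. It remains to show that $H^i(\sL\otimes U)=0$ for $i\geq2$, which is trivial in case (i).

For (ii), take $U'$ to be the net of the given lattices. For a nonzero $y\in W$, let $b_v$ be the largest integer with $t^{-b_v}y\in M_v$. Then $\max b-\min b\leq c$, and $y$ defines a morphism $R(b)_A\to U'$. By \eqref{eq-lat}, its image contains $y$ in every graded piece in which $U'$ does. Hence $U'$ is a quotient of a finite sum of such nets $R(b)_A$. The kernel is again a net whose lattices satisfy the same inclusions. Continuing, we obtain a left resolution of $U'$ by such sums, which stays exact over $k$ by flatness. The vanishing follows by dimension shifting.

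In cases (iii) and (iv), by Serre duality we must rule out a nonzero map $\theta:\sL\otimes U\to\omega$. Such a map is nonzero on some $X^v_k$, which is integral.

In case (iii), $U$ is a direct sum of nets of rank one. For $n=2$ this is because two lattices can be diagonalized simultaneously. Choose a summand on which $\theta$ is nonzero over $X^v_k$. The component of $s$ in this summand is nonzero on $X^v_k$ by nondegeneracy. Its image under $\theta$ is then a nonzero section of $\omega$, a contradiction.

In case (iv), we may assume by (iii) that $X_k$ is degenerate. Let $Z=\widetilde X_k\times_{\A_k}\widetilde X_k$, with projections $p_1,p_2$. The two pullbacks of $U$ to $Z$ agree. We may therefore apply $p_1^*\theta$ to $p_2^*s$, obtaining a $\T$-invariant section $f$ of $p_1^*(\omega\otimes\sL^{-1})\otimes p_2^*\sL$. The part of $Z$ over $\Spec R^v_k$ is the integral scheme $X^v_k\times X^v_k\times\T$. In terms of a basis of $M_v$, we have there $f(y,y')=\sum_i\theta_i(y)s_i(y')$. This is nonzero, since the $s_i$ are linearly independent and some $\theta_i$ is nonzero. If $\sI$ is the ideal of the diagonal in $Z$, there is thus a largest $j$ such that $f$ vanishes modulo $\sI^j$. As $\varphi_k$ is smooth, $\sI^j/\sI^{j+1}$ is the pullback of $\Sym^j\Omega$. The leading term of $f$ descends to a nonzero section of $\omega\otimes\Sym^j\Omega$, again a contradiction.
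\end{proof}

\begin{ex}
Case (iii) covers the degenerations of the plane used for interpolation problems in \cite{cm}. Case (iv) covers every projective toric morphism from a smooth toric threefold to the affine line with reduced connected fibers. Indeed, the two-dimensional torus preserving $t$ acts on $\widetilde X$ over $\A$, and has a free dense orbit in each component of $X_k$. This gives a map $\Omega\to\sO^{2}$ which is generically an isomorphism, so $\omega\otimes\Sym^j\Omega$ embeds in $\omega^{\oplus(j+1)}$. Moreover $H^2(X,\sO_X)=0$, so $H^2(X_k,\sO)=0$ and $H^0(\omega)=0$.
\end{ex}

Letting the bundle vary, we obtain the bound in the form in which it appears in \cite{os1}.

\begin{cor}\label{pic}
Let $X/B$ be a smoothing family, let $S\to B$ be smooth of finite type and relative dimension $q$, and suppose we are in Situation \ref{sit} for $X_S/S$. If $z\in G^r$ is closed in its fiber over $b\in B$ and falls under one of the cases of Theorem \ref{rho}, then
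$$\dim\sO_{G^r,z}\geq\dim\sO_{B,b}+q+(r+1)(\chi(\sL)-r-1)-|\alpha|.$$
\end{cor}

\begin{proof}
The local ring of $S$ at the image of $z$ has dimension $\dim\sO_{B,b}+q$. Now apply Theorems \ref{main} and \ref{rho} over $S$.
\end{proof}

For curves of genus $g$, with $S$ a Picard scheme of line bundles of degree $d$, the relative dimension on the right is $(r+1)(d-r)-rg-|\alpha|$, the Brill--Noether number. Note that $G^r$ is projective over $S$, and hence over $B$ whenever $S$ is.

\section{Comparison to Linked Linear Series}\label{s-compare}

Let $X/B$ be a family of curves as in \cite[Thm.~5.3]{os1}, and work locally on $B$, with $\Bbbk=\Z$. If there is no node, take $n=1$ and $t=1$. Otherwise let $Y,Z$ be the two components and $\Delta'$ the node, and take $I=\{1,2\}$, with $\Sigma$ an edge. If the node is smoothed, let $t$ be an equation for its image in $B$, and put $\sN_1=\sO_X(Y)$ and $\sN_2=\sO_X(Z)$. If it is not, put $t=0$, glue $\sN_1$ from $\sO_Y(-\Delta')$ and $\sO_Z(\Delta')$, and put $\sN_2=\sN_1^{-1}$, with $x_1=(0,1)$ and $x_2=(1,0)$. In each case we have a smoothing family.

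Let $S$ be the Picard scheme of line bundles of degree $d$, with degrees $(d,0)$ on $(Y,Z)$. Let $\sL$ be a universal bundle, and write $\sL^i=\sL(ie_1)$. When there is a node, Osserman's scheme $G^r_d$ parametrizes, over $S$, chains of rank $m$ sub-bundles $F_i\subset\pi_*\sL^i$, for $0\leq i\leq d$, with $x_1F_i\subset F_{i+1}$ and $x_2F_{i+1}\subset F_i$. Here a sub-bundle is required to inject into $H^0(\sL^i)$ on every fiber. Ramification is imposed on $F_0$ at points of $Y$, and on $F_d$ at points of $Z$.

\begin{thm}\label{compare}
The scheme $G^r_d$ is isomorphic to the scheme $G^r$ attached to $X_S/S$ and $\sL$. The isomorphism identifies $F_0$ and $F_d$ with the aspects.
\end{thm}

\begin{proof}
This is clear if there is no node. Otherwise, every net is admissible by Proposition \ref{auto}. A net $U$ is a graded $R_T$-module, flat over $T$, whose fibers are maximal Cohen--Macaulay over the Gorenstein rings $R_k$. Thus $\Ext^1(U_k,R_k)=0$, which implies that $F=\Hom(U,R_T)$ is flat over $T$ and commutes with base change \cite[Thms.~1.9, 1.10]{ak}. Its graded pieces have rank $m$, since by admissibility this can be checked where $t$ is invertible. So $F$ is a net, and checking on fibers shows that $U$ is its dual. Duality is therefore an involution on nets.

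Since $\varphi$ is flat, a section $s$ of $\sL\otimes U$ is the same as a map of graded modules $F\to\bigoplus_{i\in\Z}\pi_*\sL^i$. On a fiber, inverting $x_2$ or $x_1$ and taking degree $0$ gives the maps $V_v\to H^0(X^v_k,\sL)$. By exactness of localization and Definition \ref{net}(II), $s$ is nondegenerate if and only if every $F_i$ is a sub-bundle of $\pi_*\sL^i$.

For degree reasons, $x_1$ is injective on $H^0(X_k,\sL^i)$ for $i\geq d$, and $x_2$ is injective for $i\leq0$. Hence a linked chain $F_0,\dots,F_d$ extends uniquely to a linked chain of sub-bundles indexed by $\Z$, by the rules $F_{i+1}=x_1F_i$ for $i\geq d$ and $F_{i-1}=x_2F_i$ for $i\leq0$. The resulting module is finitely generated, and it satisfies Definition \ref{net}(II) because the fibers of $X$ are reduced. Its two localizations have degree $0$ parts $F_0$ and $F_d$. This identifies the functors, together with their ramification conditions.
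\end{proof}

Thus the bound of \cite[Thm.~5.3]{os1} is a case of Corollary \ref{pic}. The remaining assertion of that theorem, that separable series form an open subscheme, holds for line bundles on any smoothing family of curves. Indeed, the Wronskian of $V_v$ is nonzero on an open subset of the relative smooth locus of $X^v_{G^r}$, and this subset has open image in $G^r$.

We now justify our two departures from \cite{os1}. The first example shows that at a triple point, linked spaces of sections need not be limits, however ample $\sL$ is, and even when they form an admissible net. This should be compared with Corollary \ref{sharp}.

\begin{ex}\label{triple}
Let $k$ be algebraically closed, and let $X$ be a strictly semistable family of surfaces over $k[[t]]$, with three components meeting at a point $p$. Let $F$ be the cokernel of the map $(x_1,x_2,x_3):R\to\bigoplus_vR(e_v)$. Its special fiber is locally free away from the origin and has depth $1$ there, so $F$ is an admissible net of rank $2$. A graded map $F_k\to\bigoplus_aH^0(X_k,\sL(a))$ is a triple of sections $s_v$ of $\sL(-e_v)$ with $\sum_vx_vs_v=0$. If $\sL$ is a sufficiently ample line bundle, Serre vanishing gives a triple for which this map is injective, and which is congruent to $(x_2x_3,0,0)$ modulo $\mathfrak m_p^3$. We obtain linked pencils in all twists of $\sL$.

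Suppose these were the limits of a pencil over a complete discrete valuation ring $A$ dominating $k[[t]]$. Lift the $s_v$ to sections in that pencil. Since it has rank $2$, the three sections $x_vs_v$ satisfy a relation lifting the given one, and after rescaling the lifts we have $\sum_vx_vs_v=0$ on $X_A$. In $A[[x_1,x_2,x_3]]$ this reads
$$\sum_vx_vs_v=(x_1x_2x_3-t)\,c$$
for some power series $c$. The constant terms give $c(0)=0$. The coefficients of $x_1x_2x_3$ give $c(0)\equiv1$ modulo the maximal ideal of $A$, a contradiction.
\end{ex}

One would most like to have Theorem \ref{main} for all nets, with no admissibility condition. This is false as soon as there are three components.

\begin{prop}\label{fails}
Let $n=3$, let $\Sigma$ be the full triangle, and let $X$ be a smoothing family over an algebraically closed field $k$ with $t=0$. Let $r\geq3$, and let $\sL$ be a sufficiently high power of an ample line bundle. Then the functor of all nets with a nondegenerate section has a point $z$ whose tangent space has dimension at most
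$$\rho(z)-\tfrac12(r+1)(r-2)<\rho(z).$$
\end{prop}

\begin{proof}
Identify $\Lambda$ with the integer triples of sum zero, by $e_1=(-1,0,1)$, $e_2=(1,-1,0)$ and $e_3=(0,1,-1)$. After a translation, we may index graded pieces by triples $c=(c_1,c_2,c_3)$ of sum $m$. For $1\leq j\leq m$ put
$$p_{1,j}=(j,0,m-j),\qquad p_{2,j}=(m-j,j,0),\qquad p_{3,j}=(0,m-j,j).$$
Let $E_{v,j}$ be the module $R_k/(x_v)$ with its generator in degree $p_{v,j}$, and let $U=\bigoplus_{v,j}E_{v,j}$. The construction has cyclic symmetry.

We check that $U$ is a net of rank $m$. Condition (II) is clear. The module $E_{1,j}$ is one-dimensional in the degrees with $c_1\geq j$ and $c_3\leq m-j$, and is zero elsewhere. Writing $\bar c_i$ for the integer in $[0,m]$ nearest to $c_i$, we find
$$\dim U_c=\min(\bar c_1,m-\bar c_3)+\min(\bar c_2,m-\bar c_1)+\min(\bar c_3,m-\bar c_2).$$
If all $c_i\geq0$, this is $c_1+c_2+c_3=m$. Otherwise we may assume $c_3<0$. Then $\bar c_1+\bar c_2\geq m$, and the sum is $\bar c_1+(m-\bar c_1)+0=m$. The graded pieces of the localizations are eventually constant direct limits of the $U_c$, so (I) holds.

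Next we compute $\Hom$ and $\Ext^1$ over $R_k$, in degree zero. The space $\Hom(E_{v,j},E_{w,l})$ is one-dimensional if $v=w$ and $j\geq l$, and zero otherwise. Hence $\dim\End(U)=3m(m+1)/2$.

Let $\{u,v,w\}=I$. The module $R_k/(x_v)$ has a periodic resolution with maps $x_v$ and $x_ux_w$. It shows that $\Ext^1(E_{v,j},E_{v,l})=0$. It also shows that $\Ext^1(E_{v,j},E_{w,l})$ is one-dimensional if $p_{v,j}+e_v-p_{w,l}\in\N e_u$, and zero otherwise. Now
\begin{align*}
p_{1,j}+e_1-p_{2,l}&=(j+l-m-1,\,-l,\,m-j+1),\\
p_{2,j}+e_2-p_{1,l}&=(m+1-j-l,\,j-1,\,l-m).
\end{align*}
The first vector is never in $\N e_3$, and the second is in $\N e_3$ exactly when $j+l=m+1$. By symmetry, $\dim\Ext^1(U,U)=3m$.

By Serre vanishing, $\sL\otimes U$ has no higher cohomology, and it has a section with prescribed values at $m$ given points of each $X^v$. In particular it has a nondegenerate section $s$. The tangent space $T_z$ at $z=(U,s)$ lies in an exact sequence
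$$0\to\End(U)\to H^0(\sL\otimes U)\to T_z\to\Ext^1(U,U),$$
where the first map is evaluation at $s$, and is injective by nondegeneracy. Therefore
$$\dim T_z\leq h^0(\sL\otimes U)-\tfrac32m(m+1)+3m=\rho(z)-\tfrac12m(m-3).\qedhere$$
\end{proof}

\section{Further Questions}\label{s-ques}

Admissibility cannot be dropped, and outside the cases of Proposition \ref{auto} we describe it only through the closure $H$.

\begin{ques}
Are there explicit equations for admissible nets at a triple point?
\end{ques}

For surfaces, we have proved \eqref{eq-rho} only under the hypotheses of Theorem \ref{rho}.

\begin{ques}
Does the bound of Corollary \ref{pic} hold for line bundles on every semistable degeneration of surfaces of geometric genus zero?
\end{ques}

Our base is arbitrary, but as in \cite{os1} all singularities along which components meet are smoothed by one function $t$.

\begin{ques}
Does Theorem \ref{main} extend to semistable families with several independent smoothing parameters?
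\end{ques}

\appendix

\section{Admissible Nets}\label{s-app}

This appendix involves no family $X$. Fix $b^v\in\N^I$ for each $v\in I$, and let $P=\bigoplus_vR(b^v)^{\oplus m}$, a net of rank $nm$ over $\Bbbk[t]$. A {\bf subnet} of $P_T$ is an equivariant subsheaf $U$ such that $U^\sigma_a$ is a rank $m$ sub-bundle of $(P^\sigma_a)_T$, for all $a$ and all nonempty $\sigma\in\Sigma$. A subnet is a net.

\begin{prop}\label{H}
There is a finite set of pairs $(\sigma,a)$ such that any subnet is determined by the corresponding pieces $U^\sigma_a$. In the product over $\Bbbk[t]$ of the Grassmannians $\Gr(m,P^\sigma_a)$ for these pairs, there is an integral closed subscheme $H$, stable under $\GL_m^I$, such that:
\begin{ilist}
\item over $\Bbbk[t,t^{-1}]$, the scheme $H$ is the Grassmannian $\Gr(m,nm)$;
\item the tautological sub-bundles on $H$ come from a subnet of $P_H$;
\item every subnet over a scheme on which $t$ is a nonzerodivisor is pulled back from $H$.
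\end{ilist}
\end{prop}

\begin{proof}
Choose $N'$ larger than all entries of all the $b^v$. Given a nonempty $\sigma$ and a degree in $\Lambda$, represent the degree by $a$ with $\min_\sigma a=0$. Put $\bar a_w=\min(a_w,N')$ for $w\in\sigma$, and $\bar a_w=0$ for $w\notin\sigma$. Then $\min_\sigma(a+b^v)=\min_\sigma(\bar a+b^v)$ for each $v$, so multiplication by $x^{a-\bar a}$ is an isomorphism $P^\sigma_{\bar a}\to P^\sigma_a$. Any subnet therefore satisfies
\begin{equation}\label{eq-trunc}
U^\sigma_a=x^{a-\bar a}U^\sigma_{\bar a}.
\end{equation}
We use the finitely many pairs $(\sigma,\bar a)$.

Where $t$ is invertible, a subnet is the same as a rank $m$ sub-bundle of $P^\emptyset_0$. This embeds $\Gr(m,nm)$ as a closed subscheme of the product of Grassmannians over $\Bbbk[t,t^{-1}]$. Let $H$ be its schematic closure over $\Bbbk[t]$. It is integral and stable under $\GL_m^I$, and it satisfies (i).

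Over $H$, define all the $U^\sigma_a$ from the tautological bundles by \eqref{eq-trunc}. They are stable under $R^\sigma$, and $U^\sigma_a$ maps into $U^\tau_a$ for $\tau\subset\sigma$. Indeed, these are closed conditions which hold where $t$ is invertible. For nonempty $\tau\subset\sigma$, the map $P^\sigma_a\to P^\tau_a$ is an isomorphism once the entries of $a$ on $\sigma\smallsetminus\tau$ are large, and then the same is true for $U$. So $U^\tau$ is the localization of $U^\sigma$. The $U^\sigma$ also agree after inverting $t$, and hence they glue to a subnet. This proves (ii).

Finally, a subnet over $T$ defines a map to the product of Grassmannians, which sends the locus where $t$ is invertible into $H$. If $t$ is a nonzerodivisor, this locus is schematically dense, so the map factors through $H$. This proves (iii).
\end{proof}

\begin{prop}\label{auto}
Admissibility is automatic in the following cases:
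\begin{ilist}
\item $\Sigma$ is a tree, and the net is arbitrary;
\item $\Sigma$ is the full triangle on three vertices, and the net is a module of finite projective dimension over $R_k$, for a field $k$.
\end{ilist}
\end{prop}

\begin{proof}
For (i), work locally on $T$ and trivialize all the $M_v$. Consider an edge, say $\{1,2\}$, and write $U_i=U^{\{1,2\}}_{ie_1}$. By Definition \ref{net}(II), $U_i$ is a sub-bundle of $\sO_T^m\oplus\sO_T^m$, on which $x_1$ acts as $(t,1)$ and $x_2$ as $(1,t)$. By finite generation there is a $j$ such that $U_{i+1}=x_1U_i$ for $i\geq j$, and $U_{i-1}=x_2U_i$ for $i\leq-j$. Then $U_{-j}$ projects isomorphically to the first summand, and $U_j$ to the second.

Chains $(U_i)_{|i|\leq j}$ of sub-bundles linked by these maps are parametrized by a linked Grassmannian over $\Bbbk[t]$, in the sense of \cite[Def.~A.4]{os1}. Helm and Osserman proved that any linked Grassmannian over an integral Cohen--Macaulay base is flat \cite[Thm.~4.1]{ho}. On the open subscheme where the two projections are isomorphisms, the same rules extend the universal chain to a net on the edge, with $M_1$ and $M_2$ trivialized.

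Let $T'$ be the product over $\Bbbk[t]$ of these open subschemes, one for each edge. It is flat over $\Bbbk[t]$. Because $\Sigma$ is a tree, the universal nets on the edges glue along the trivializations, with no cocycle condition, to a net over $T'$. Our net is its pullback.

For (ii) we may assume $t=0$ in $k$. At the origin, $R_k$ has depth $2$, and $U$ has depth at least $1$ by Definition \ref{net}(II). By the Auslander--Buchsbaum formula, $U$ has a graded free resolution $0\to F_1\to F_0\to U\to0$. Lift its matrix to a graded map of free modules over $R_{k[[t]]}$. The lift is injective modulo $t$, so each graded piece of its cokernel is free of rank $m$ over $k[[t]]$. Condition (II) passes from the closed fiber to the generic one. The cokernel is thus a net with closed fiber $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak}
A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. \textbf{35} (1980), 50--112.

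\bibitem{bcw}
L.~Battistella, F.~Carocci, and J.~Wise, \emph{Vector bundles on Olsson fans}, arXiv:2602.05685.

\bibitem{bv}
W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Mathematics, no.~1327, Springer-Verlag, 1988.

\bibitem{cm}
C.~Ciliberto and R.~Miranda, \emph{Degenerations of planar linear systems}, J. Reine Angew. Math. \textbf{501} (1998), 191--220.

\bibitem{eh}
D.~Eisenbud and J.~Harris, \emph{Limit linear series: Basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem{esv}
E.~Esteves, R.~Santos, and E.~Vital, \emph{Quiver representations arising from degenerations of linear series, I and II}, preprints, 2021.

\bibitem{ega2}
A.~Grothendieck with J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES \textbf{8} (1961).

\bibitem{ega3}
A.~Grothendieck with J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES \textbf{17} (1963).

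\bibitem{ha}
M.~H\"abich, \emph{Mustafin degenerations}, Beitr. Algebra Geom. \textbf{55} (2014), 243--252.

\bibitem{hz1}
X.~He and N.~Zhang, \emph{Degenerations of Grassmannians via lattice configurations}, arXiv:1910.08163.

\bibitem{hz2}
X.~He and N.~Zhang, \emph{Degenerations of Grassmannians via lattice configurations II}, arXiv:2305.00158.

\bibitem{ho}
D.~Helm and B.~Osserman, \emph{Flatness of the linked Grassmannian}, Proc. Amer. Math. Soc. \textbf{136} (2008), arXiv:math/0605373.

\bibitem{mu}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{mo}
J.~Murray and B.~Osserman, \emph{Linked determinantal loci and limit linear series}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2399--2410.

\bibitem{os1}
B.~Osserman, \emph{A limit linear series moduli scheme}, Ann. Inst. Fourier \textbf{56} (2006), arXiv:math/0407496.

\bibitem{os2}
B.~Osserman, \emph{Linked Hom spaces}, arXiv:1008.5216.

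\bibitem{os3}
B.~Osserman, \emph{Limit linear series moduli stacks in higher rank}, arXiv:1405.2937.

\bibitem{os4}
B.~Osserman, \emph{Limit linear series for curves not of compact type}, arXiv:1406.6699.

\end{thebibliography}
\end{document}
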